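\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}
\usepackage[width=5.8in, height=8.5in, centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\AOD}{\mathcal{A}^{0,\bullet}}
\newcommand{\Osheaf}{\mathscr{O}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Hopf}{\mathcal{H}}
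\newcommand{\Perm}{\mathfrak{S}}

\title[The realization problem for Dolbeault dgas]{The realization problem for the Dolbeault dga of a compact complex manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dolbeault dga, Minimal models, Non-K\"ahler manifolds, Formal neighborhoods, Higher direct images}
\subjclass[2020]{Primary 32J18; Secondary 32C35, 55P62, 58A20}

\begin{document}

\begin{abstract}
We prove that every nilpotent commutative dga of finite type over $\CC$, whose cohomology is finite-dimensional and nonzero in degree one, is quasi-isomorphic to the Dolbeault dga $(\AOD(X),\dbar)$ of a compact complex manifold $X$. In particular, every simply connected commutative dga with finite-dimensional cohomology occurs once it is tensored with the Dolbeault dga of an elliptic curve. The manifolds are built from a neighborhood of a complex torus whose formal Dolbeault dga contains the required algebra. A relative version shows that every coherent sheaf on a projective manifold is a higher direct image of the structure sheaf under a proper holomorphic submersion.
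\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to determine which algebras arise as Dolbeault dgas of compact complex manifolds. Our main result (Theorem \ref{thm:main}) answers the question for all nilpotent homotopy types that are not simply connected, and for the simply connected ones up to a product with a circle. Within this range, the finiteness theorem of Cartan and Serre is the only restriction.

Recall that the \emph{Dolbeault dga} of a complex manifold $X$ is the algebra $(\AOD(X),\dbar)$ of smooth $(0,q)$-forms. Block \cite{Block} recovered from it the derived category of coherent sheaves on a compact $X$, and Yu \cite{Yu} extended both the algebra and Block's theorem to formal neighborhoods of submanifolds. Up to quasi-isomorphism, the Dolbeault dga is the commutative algebra $R\Gamma(X,\Osheaf_X)$. It records the ring $H^\bullet(X,\Osheaf_X)$ with all its higher products. Following Neisendorfer and Taylor \cite{NT}, one regards it as a homotopy type over $\CC$ attached to the complex structure.

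In topology the corresponding realization problem was solved by Quillen and Sullivan; see \cite{Sullivan}, \cite{FHT}. For compact complex manifolds, questions of this kind are raised in Stelzig's survey \cite{StelzigSurvey}. They cannot be approached by attaching cells. Thickening a finite complex does produce a complex manifold, but it is open, and its Dolbeault cohomology is in general infinite-dimensional \cite{StelzigPHT}.

All dgas in this paper are over $\CC$, graded commutative and non-negatively graded. We call a dga \emph{nilpotent of finite type} if it has a minimal Sullivan model with finitely many generators in each degree (Definition \ref{defn:nilpotent}). We will prove the following.

\begin{main}
Let $A$ be a nilpotent dga of finite type with $H^1(A)\neq0$. Then $A$ is quasi-isomorphic to the Dolbeault dga of a compact connected complex manifold if and only if $\dim H^\bullet(A)<\infty$.
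\end{main}

The quasi-isomorphism holds in all degrees, and $A$ need not be defined over $\QQ$ or $\mathbb{R}$. Let $\Lambda(x)$ be the exterior algebra on one generator of degree one, which is the minimal model of the Dolbeault dga of an elliptic curve. The theorem applies to $A\otimes\Lambda(x)$ for \emph{every} dga $A$ with finite-dimensional cohomology such that $H^0(A)=\CC$ and $H^1(A)=0$. Thus arbitrary multiplication tables and arbitrary Massey products occur in $H^{\geq2}(X,\Osheaf_X)$.

The Dolbeault dgas computed so far are much more special. Those of compact K\"ahler manifolds are formal \cite{NT}. That of a complex nilmanifold is modelled by the Chevalley--Eilenberg algebra of the Lie algebra $\mathfrak g^{0,1}$. This is due to Console and Fino \cite{CF} for rational complex structures and to Hasegawa, Sillari and Tomassini \cite{HST} in general, and Sferruzza and Verbitsky \cite{SV} have determined when it is formal. Krutowski and Panov \cite{KP} give models for manifolds with maximal torus actions. The known flexibility theorems for compact complex manifolds, such as that of Taubes on fundamental groups \cite{Taubes} and that of Bosio and Meersseman on torsion \cite{BM}, concern the underlying topology.

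Our construction is inspired by the formal geometry in \cite{Kapranov} and \cite{Yu}, and by Sullivan's spatial realization \cite{Sullivan}. A model of $A$ can be read as a system of differential equations for forms on $\CC^N$. Its polynomial solutions of bounded degree form an affine space $Y$ on which the translations act. This action defines a flat bundle with fiber $Y$ over a complex torus. The model reappears, as an algebra of invariants, inside the Dolbeault dga of the formal neighborhood of the zero section. We remove the zero section and divide by a contraction chosen in resonance with an automorphism of the torus. The quotient is compact, and only the resonant forms contribute to its cohomology. A further quotient by a finite group and a resolution of singularities give $X$.

The construction also works in families. We deduce a converse to Grauert's direct image theorem: every coherent sheaf on a projective manifold $Z$ has the form $R^qf_*\Osheaf_X$ for a proper holomorphic submersion $f:X\to Z$ (Corollary \ref{cor:grauert}). When the fibers are K\"ahler, such sheaves are always locally free.

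We do not know whether the factor $\Lambda(x)$ can be removed in the simply connected case. Nor do we treat non-nilpotent algebras or the full bigraded algebra of $(p,q)$-forms, and the dimension of $X$ is not prescribed.

In \S~\ref{sec:algebra} we introduce a class of finite-dimensional models and recover each of them from its space of solutions. In \S~\ref{sec:manifold} we construct the compact manifolds and prove the Main Theorem. Families are treated in \S~\ref{sec:families}. Two technical proofs are deferred. The models are constructed in Appendix \ref{app:models}, and a computation on Hopf manifolds is carried out in Appendix \ref{app:hopf}.

\section{Box algebras and their spaces of solutions}\label{sec:algebra}

\subsection{Definitions and basic properties}

We write $\Lambda(\cdots)$ for a free graded commutative algebra. Two dgas are \emph{quasi-isomorphic} if they are joined by a zigzag of dga morphisms inducing isomorphisms in cohomology.

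\begin{definition}\label{defn:nilpotent}
A dga is \emph{nilpotent of finite type} if it is quasi-isomorphic to a dga $(\Lambda(v_1,v_2,\ldots),d)$ whose generators have positive nondecreasing degrees, are finite in number in each degree, and satisfy $dv_i\in\Lambda(v_1,\ldots,v_{i-1})$.
\end{definition}

Such a model usually has infinitely many generators. We replace it by an object of the following kind. In bigraded algebras, signs are governed by the total degree.

\begin{definition}\label{defn:box}
Let $r,m\geq0$. A \emph{box algebra} of size $(r,m)$ consists of the following data.
\begin{enumerate}
\item A bigraded algebra $T$, which is the quotient of $\Lambda(u_1,\ldots,u_k)$ by the span of the monomials with bidegree outside the box $[0,r]\times[0,m]$. The generator $u_i$ has a bidegree $(a_i,b_i)\neq(0,0)$ in the box.
\item Derivations $d',d'',\varphi$ of $T$, of bidegrees $(1,0)$, $(0,1)$, $(0,0)$, such that $d=d'+d''$ has square zero and commutes with $\varphi$.
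\end{enumerate}
We require that $d'u_i$, $d''u_i$ and $\varphi u_i$ lie in the subalgebra $T_{i-1}$ generated by $u_1,\ldots,u_{i-1}$.
\end{definition}

A box algebra is finite-dimensional, and $\varphi$ is nilpotent by the last condition. For any dga $(T,d)$ with a derivation $\varphi$ of degree zero commuting with $d$, we define the \emph{mapping torus}
\[
T_\varphi=(\Lambda(x)\otimes T,\ d_\varphi),\qquad d_\varphi x=0,\quad d_\varphi s=ds+x\,\varphi(s)\quad(s\in T).
\]

\begin{theorem}\label{thm:models}
Let $A$ be a nilpotent dga of finite type with $H^1(A)\neq0$ and $\dim H^\bullet(A)<\infty$. Then $A$ is quasi-isomorphic to the mapping torus of a box algebra.
\end{theorem}

The proof is purely algebraic and is given in Appendix \ref{app:models}.

\subsection{The space of solutions}\label{subsec:solutions}

Fix a box algebra $T$ with at least one generator, and put $N=r+m$. Let
\[
\Omega=\CC[t_1,\ldots,t_N]\otimes\Lambda(dt_1,\ldots,dt_N)
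\]
be the algebra of polynomial forms on $\CC^N=\CC^r\times\CC^m$. The two factors give $\Omega$ a bigrading and a splitting $d=d'+d''$, and $\Omega$ vanishes outside the box. We also assign to both $t_j$ and $dt_j$ the \emph{multidegree} $e_j\in\NN^N$. The sum of the entries of a multidegree is its \emph{weight}. We write $\Omega_{\leq\kappa}$ for the span of the monomials of weight at most $\kappa$. A subset $J\subset\{1,\ldots,N\}$ has \emph{type} $(a,b)$ if $dt_J$ has bidegree $(a,b)$, and we put $e_J=\sum_{j\in J}e_j$.

Choose integers $\kappa_i\geq N+2$ with the following property:
\begin{equation}\label{eq:admissible}
\kappa_{j_1}+\cdots+\kappa_{j_l}\leq\kappa_i\quad\text{whenever $u_{j_1}\cdots u_{j_l}$ occurs in $d'u_i$, $d''u_i$ or $\varphi u_i$.}
\end{equation}
Since $l\leq N$, the choice $\kappa_i=(N+2)^i$ is always possible.

\begin{definition}
The \emph{space of solutions} $Y$ is the affine variety of morphisms of bigraded algebras $\omega:T\to\Omega$ that commute with $d'$ and $d''$ and satisfy $\omega(u_i)\in\Omega_{\leq\kappa_i}$ for all $i$.
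\end{definition}

Let $\mathbf K=(\CC^*)^N\rtimes(\Perm_r\times\Perm_m)$ be the group of monomial matrices preserving the two factors. It acts on $Y$ by $h\cdot\omega=(h^{-1})^*\circ\omega$. Set
\[
W_i=\{\alpha\in\Omega^{a_i,b_i}_{\leq\kappa_i}\mid d'\alpha=d''\alpha=0\}.
\]
As $\mathbf K$ is reductive, we may choose $\mathbf K$-equivariant projections $\pi_i:\Omega^{a_i,b_i}_{\leq\kappa_i}\to W_i$.

\begin{lemma}\label{lemma:affine}
The map $\omega\mapsto(\pi_i\omega(u_i))_i$ is a $\mathbf K$-equivariant isomorphism of varieties $Y\to\bigoplus_iW_i$. Moreover $D:=\dim Y\geq3$.
\end{lemma}

\begin{proof}
Let $h'$ be the Poincar\'e homotopy in the variables of $\CC^r$. On a monomial of weight $w>0$ in these variables it is $1/w$ times the contraction with their Euler field, and on the other monomials it is zero. It preserves weights and anticommutes with $d''$, and $d'h'+h'd'=1$ on $\Omega^{a,b}$ for $a>0$. Define $h''$ in the same way for $\CC^m$.

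Suppose that $\omega$ is given on $T_{i-1}$. The forms $\alpha=\omega(d'u_i)$ and $\beta=\omega(d''u_i)$ lie in $\Omega_{\leq\kappa_i}$ by \eqref{eq:admissible}, and they satisfy $d'\alpha=d''\beta=d'\beta+d''\alpha=0$. An extension of $\omega$ to $T_i$ is a form $\gamma\in\Omega^{a_i,b_i}_{\leq\kappa_i}$ with $d'\gamma=\alpha$ and $d''\gamma=\beta$. The form $\beta-d''h'\alpha$ is killed by $d'$ and $d''$, so
\[
\gamma_0=h'\alpha+h''(\beta-d''h'\alpha)
\]
is one solution. Given $w\in W_i$, the unique solution with $\pi_i\gamma=w$ is $\gamma_0-\pi_i\gamma_0+w$. By induction on $i$ we obtain a polynomial inverse. Finally, $W_1$ contains $dt_J$, $t_jdt_J$ and $t_j^2dt_J$ whenever $J$ has type $(a_1,b_1)$ and $j\in J$.
\end{proof}

We identify $Y$ with $\bigoplus W_i$ and choose coordinates $y_1,\ldots,y_D$ dual to multihomogeneous bases of the $W_i$. The ring $R=\CC[y_1,\ldots,y_D]$ is then graded by $\NN^N$, and every $y_l$ has positive weight. Let $R_a$ be the finite-dimensional space of polynomials of weight $a$.

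We need three families of polynomial automorphisms of $Y$, all fixing the origin:
\begin{itemize}
\item the translations $\sigma_v$, for $v\in\CC^N$, given by pulling back forms along $t\mapsto t+v$;
\item the dilations $\delta_c$, for $c\in\CC^*$, given by pulling back forms along $t\mapsto ct$;
\item the flow $\omega\mapsto\omega\circ e^{\varepsilon\varphi}$, which preserves $Y$ by \eqref{eq:admissible}.
\end{itemize}
The flow commutes with $\mathbf K$ and with the translations, and
\begin{equation}\label{eq:commute}
\sigma_v\delta_c=\delta_c\sigma_{cv},\qquad \delta_c^*=c^a\ \text{ on }R_a.
\end{equation}
Let $\xi_j$ be the polynomial vector field generating the translations in the variable $t_j$. The $\xi_j$ commute, and $\xi_jR_a\subset R_{a+1}$ by \eqref{eq:commute}. The derivation of $R$ generating the flow will again be denoted by $\varphi$. It preserves each $R_a$. It is nilpotent there, because the flow is polynomial in $\varepsilon$.

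\subsection{Invariant forms}

Consider the finite-dimensional dga
\begin{equation}\label{eq:C}
C=\bigoplus_{a}R_a\otimes\Lambda^a(dt_1,\ldots,dt_N),\qquad d=\sum_jdt_j\wedge\xi_j.
\end{equation}
It carries the derivation $\varphi$ and a commuting action of the finite group
\[
G=\{\pm1\}^N\rtimes(\Perm_r\times\Perm_m)\subset\mathbf K.
\]
An element of $C$ is a polynomial map $F$ from $Y$ to the constant forms. It is $G$-invariant if $F(h^*\circ\omega)=h^*F(\omega)$ for all $h\in G$. Evaluation at the origin defines a morphism of algebras
\[
\tau:T\to C^G,\qquad \tau(s)(\omega)=\omega(s)|_{t=0}.
\]
It commutes with $\varphi$ by definition, and with $d$ because $d=\sum dt_j\wedge\partial/\partial t_j$ on $\Omega$.

The next result is a variant of the theorem that all natural operations on differential forms are generated by $\wedge$ and $d$; see Freed and Hopkins \cite{FH} and Navarro and Sancho \cite{NS}. The antisymmetrization argument is the one used in \cite{NS}. What matters for us is that, inside $C$, a finite group suffices.

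\begin{proposition}\label{prop:invariants}
The morphism $\tau:T\to C^G$ is an isomorphism.
\end{proposition}

\begin{proof}
For $I\subset\{1,\ldots,N\}$, let $\Perm_I\subset\Perm_r\times\Perm_m$ be the subgroup fixing every index outside $I$. Let $F=\sum_IF_I\,dt_I$ be invariant. Invariance under sign changes shows that every multidegree occurring in $F_I$ is congruent to $e_I$ modulo $2$. Such a multidegree has non-negative entries with sum $|I|$, so it equals $e_I$. Invariance under permutations shows that $F_I$ is alternating under $\Perm_I$, and that it determines $F_{I'}$ for all $I'$ of the same type. It is therefore enough to prove the following claim: for $I$ of type $(a,b)$, the map $s\mapsto\tau(s)_I$ is a bijection from $T^{a,b}$ onto the $\Perm_I$-alternating polynomials of multidegree $e_I$.

We first determine the alternating linear functions. Suppose that $J$ is nonempty and lies in one of the two blocks of indices. The forms of multidegree $e_J$ are spanned by the monomials $t_L\,dt_{J\setminus L}$ with $L\subset J$. If $|L|\geq2$, the antisymmetrization of this monomial is zero. Hence the alternating forms of multidegree $e_J$ are spanned by $dt_J$ and its contraction with the Euler field, and the latter is not closed. For a general $J$ we take the tensor product over the two blocks. We find that an alternating form of multidegree $e_J$ killed by $d'$ and $d''$ is a multiple of $dt_J$.

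Dually, $W_i$ has a nonzero alternating linear function of multidegree $e_J$ only if $J$ has type $(a_i,b_i)$. Every such function is then a multiple of the coefficient $y_{i,J}$ of the monomial $dt_J$. The projection $\pi_i$ preserves weights and is the identity on constant forms. Therefore
\begin{equation}\label{eq:tau}
\tau(u_i)=\sum_Jy_{i,J}\,dt_J.
\end{equation}

A monomial in $R$ of multidegree $e_I$ is a product $f_1\cdots f_l$, where $f_p$ is a linear function on some $W_{i_p}$ of multidegree $e_{J_p}$ and $I=J_1\sqcup\cdots\sqcup J_l$. The group $\Perm_{J_p}$ fixes all the factors other than $f_p$. In antisymmetrizing the product over $\Perm_I$, we may thus first antisymmetrize each $f_p$ over $\Perm_{J_p}$. This replaces $f_p$ by zero or by a multiple of $y_{i_p,J_p}$. By \eqref{eq:tau}, the antisymmetrization of $y_{i_1,J_1}\cdots y_{i_l,J_l}$ is a multiple of $\tau(u_{i_1}\cdots u_{i_l})_I$. This proves surjectivity.

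Now let $s=u_1^{n_1}\cdots u_k^{n_k}$ be a nonzero monomial in $T^{a,b}$. The polynomial $\tau(s)_I$ is homogeneous of degree $n_i$ on $W_i$, so for injectivity it suffices to show that it is nonzero. Partition $I$ so that $n_i$ parts of type $(a_i,b_i)$ are assigned to each $i$. Take the point of $Y$ whose $i$-th component is the sum of the $dt_J$ over the parts assigned to $i$. Since $n_i\leq1$ when $u_i$ is odd, the value of $\tau(s)_I$ at this point is $\pm n_1!\cdots n_k!$.
\end{proof}

\section{Compact complex manifolds with prescribed Dolbeault dga}\label{sec:manifold}

We keep the notation of \S~\ref{sec:algebra}.

\subsection{A torus with an automorphism}

The polynomial $p(t)=t^4+t+1$ has no real root. It is irreducible modulo $2$, and modulo $3$ it is the product of a linear factor and an irreducible cubic. Its Galois group is therefore doubly transitive on the roots. No root has modulus one, since $p$ is irreducible and not reciprocal. Denote the roots by $\lambda,\bar\lambda,\mu,\bar\mu$, with $|\lambda|>1$ and $|\lambda\mu|=1$. For $a,b\in\ZZ$ we have
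\begin{equation}\label{eq:independent}
\lambda^a\mu^b=1\quad\Longrightarrow\quad a=b=0.
\end{equation}
Indeed, absolute values give $a=b$. A Galois automorphism taking $(\lambda,\mu)$ to $(\lambda,\bar\lambda)$ then gives $|\lambda|^{2a}=1$.

Let $\mathfrak o=\ZZ[t]/(p)$. Write $\beta\mapsto\beta'$ and $\beta\mapsto\beta''$ for the embeddings of $\mathfrak o\otimes\QQ$ in $\CC$ sending $t$ to $\lambda$ and to $\mu$. We set
\[
M=(\CC^N\times\CC^N)/L,\qquad L=\{(\overline{\beta'},\overline{\beta''})\mid\beta\in\mathfrak o^N\},
\]
with coordinates $(z,w)$. This is a compact complex torus. Since $t$ is a unit of $\mathfrak o$, the map $(z,w)\mapsto(\bar\lambda z,\bar\mu w)$ is an automorphism of $M$. Tori and automorphisms of this kind appear in McMullen's work \cite{McMullen}. The group $G$ acts on $M$ by $h(z,w)=(hz,hw)$.

\subsection{A flat bundle and its Dolbeault dga}\label{subsec:bundle}

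Let $P$ be the quotient of the complex manifold $Y\times\CC^N\times\CC^N$ by the action
\[
(\ell_1,\ell_2)\cdot(\omega,z,w)=(\sigma_{-\bar\ell_1}\omega,\ z+\ell_1,\ w+\ell_2),\qquad(\ell_1,\ell_2)\in L.
\]
It is a flat holomorphic bundle over $M$ with fiber $Y$. The substitution $y=\sigma_{\bar z}\omega$ gives a diffeomorphism $P\simeq Y\times M$, which we use from now on. Since $y$ is a polynomial in $\omega$ and $\bar z$, the bundle $T^{0,1}P$ is framed by the commuting vector fields
\begin{equation}\label{eq:frame}
\frac{\partial}{\partial\bar y_l},\qquad\frac{\partial}{\partial\bar z_j}+\xi_j,\qquad\frac{\partial}{\partial\bar w_j}.
\end{equation}
The dual frame consists of the $\dbar$-closed forms $\eta_l=\dbar\bar y_l$, $d\bar z_j$ and $d\bar w_j$. On coefficients with respect to this frame,
\begin{equation}\label{eq:dbar}
\dbar=\sum_l\eta_l\wedge\frac{\partial}{\partial\bar y_l}+\sum_jd\bar z_j\wedge\Big(\frac{\partial}{\partial\bar z_j}+\xi_j\Big)+\sum_jd\bar w_j\wedge\frac{\partial}{\partial\bar w_j}.
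\end{equation}
Comparing with \eqref{eq:C}, we see that $dt_j\mapsto d\bar z_j$ identifies $C$ with a sub-dga of $\AOD(P)$.

\begin{remark}
The zero section is a compact complex submanifold of $P$ isomorphic to $M$. By the local description in \cite[\S~2.1]{Yu}, the Dolbeault dga of its formal neighborhood is
\[
\Big(\AOD(M)[[y_1,\ldots,y_D]],\ \ \dbar+\sum_jd\bar z_j\wedge\xi_j\Big),
\]
and it contains $C$. The quotient constructed below serves to isolate this subalgebra. The proofs do not depend on this interpretation.
\end{remark}

Define an automorphism of $Y$ by $g(\omega)=\delta_{1/\lambda}(\omega\circ e^\varphi)$. Then
\begin{equation}\label{eq:g}
g^*=\lambda^{-a}e^\varphi\ \text{ on }R_a,\qquad g\,\sigma_v=\sigma_{\lambda v}\,g.
\end{equation}
By the second identity, the map
\[
\theta(y,z,w)=(g(y),\bar\lambda z,\bar\mu w)
\]
has the same expression in the holomorphic coordinates $(\omega,z,w)$. Hence it is a holomorphic automorphism of $P$. Similarly $h\sigma_v=\sigma_{hv}h$ for $h\in G$, and $h$ is a real matrix, so the diagonal action of $G$ on $Y\times M$ is holomorphic. It commutes with $\theta$ and induces the given action on $C$. Since $\theta^*d\bar z_j=\lambda\,d\bar z_j$, the first identity in \eqref{eq:g} gives the resonance
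\begin{equation}\label{eq:resonance}
\theta^*=e^\varphi\quad\text{on }C.
\end{equation}

The coordinates $y_l$ have positive weights, and $e^{n\varphi}y_l$ is polynomial in $n$. By \eqref{eq:g}, the iterates $g^n$ tend to $0$ exponentially fast, uniformly on compact sets. Thus $g$ is a contraction. It generates a group acting freely and properly on $Y^\times=Y\setminus\{0\}$, and the quotient $\Hopf$ is a compact Hopf manifold. Consequently
\[
\Xt=(Y^\times\times M)/\langle\theta\rangle,
\]
with the complex structure induced from $P$, is a compact connected complex manifold. It carries a holomorphic action of $G$.

\subsection{The Dolbeault dga of the quotient}

Using a partition of unity and averaging over $G$, choose a smooth $G$-invariant function $\rho:Y^\times\to\mathbb R$ with $\rho\circ g=\rho+1$. For $F\in C$ put
\[
\Psi(F)=e^{-\rho\varphi}F=\sum_{n\geq0}\frac{(-\rho)^n}{n!}\varphi^nF,\qquad\Psi(x)=-\dbar\rho.
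\]
The sum is finite. These forms are $\theta$-invariant by \eqref{eq:resonance}. The map $\Psi$ is multiplicative because $\varphi$ is a derivation, and
\[
\dbar\Psi(F)=\Psi(dF)-\dbar\rho\wedge\Psi(\varphi F).
\]
We thus obtain a $G$-equivariant morphism of dgas $\Psi:C_\varphi\to\AOD(\Xt)$.

\begin{theorem}\label{thm:quotient}
The morphism $\Psi$ is a quasi-isomorphism.
\end{theorem}

The proof reduces the statement to the Hopf manifold. Let $\dbar_Y$ be the usual Dolbeault differential of $Y^\times$. For $c\in\CC^*$ consider the complex
\[
\KK(c)=\big(\{\alpha\in\AOD(Y^\times)\mid c\,g^*\alpha=\alpha\},\ \dbar_Y\big).
\]

\begin{lemma}\label{lemma:hopf}
Let $a\geq0$.
\begin{enumerate}[i)]
\item If $b>0$, the complex $\KK(\lambda^a\mu^b)$ is acyclic.
\item Give $R_a\oplus xR_a$ the differential $f\mapsto x\,\varphi f$. Then
\[
f\mapsto e^{-\rho\varphi}f,\qquad xf\mapsto-\dbar_Y\rho\cdot e^{-\rho\varphi}f
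\]
is a quasi-isomorphism $R_a\oplus xR_a\to\KK(\lambda^a)$.
\end{enumerate}
\end{lemma}

The lemma is proved in Appendix \ref{app:hopf}. The Fourier argument below is of the type used for Cousin groups and Oeljeklaus--Toma manifolds; compare \cite{OT}.

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
\emph{Step 1: averaging over the torus.} The translations of the factor $M$ preserve the frame \eqref{eq:frame} and are normalized by $\theta$. Averaging over them gives a decomposition of complexes
\[
\AOD(\Xt)=\mathcal I\oplus\mathcal J.
\]
Here $\mathcal I$ consists of the $\theta$-invariant forms whose coefficients do not depend on $(z,w)$, and $\mathcal J$ of those whose coefficients have mean zero over $M$. We show that $\mathcal J$ is acyclic.

Let $\iota_j$ be contraction with $\partial/\partial\bar w_j$. On the $(0,\bullet)$-forms on $Y^\times\times M$ define
\[
Q=\sum_j\iota_j\frac{\partial}{\partial w_j},\qquad\Delta=\sum_j\frac{\partial^2}{\partial w_j\partial\bar w_j}.
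\]
By \eqref{eq:dbar} we have $\dbar Q+Q\dbar=\Delta$. Since $\theta$ multiplies $w$ by $\bar\mu$, we also have
\[
Q\theta^*=|\mu|^2\theta^*Q,\qquad\Delta\theta^*=|\mu|^2\theta^*\Delta.
\]
Let $\mathfrak o^\vee\subset\mathfrak o\otimes\QQ$ be the lattice dual to $\mathfrak o$ under the trace form. The characters of $M$ are
\[
\chi_\gamma=\exp\Big(4\pi i\operatorname{Re}\sum_j(\gamma_j'\bar z_j+\gamma_j''\bar w_j)\Big),\qquad\gamma\in(\mathfrak o^\vee)^N,
\]
and $\Delta\chi_\gamma=-4\pi^2\sum_j|\gamma_j''|^2\chi_\gamma$. For $\gamma_j\neq0$, the norm $|\gamma_j'|^2|\gamma_j''|^2$ is a positive rational number with bounded denominator. Hence there is $c_0>0$ such that
\[
\sum_j|\gamma_j''|^2\geq c_0\|\gamma\|^{-2}\qquad\text{for all }\gamma\neq0.
\]
The Fourier coefficients of a smooth form decrease rapidly, together with all their derivatives along $Y^\times$ and uniformly on compact subsets of $Y^\times$. It follows that $\Delta$ is bijective on smooth forms of mean zero. The operator $Q\Delta^{-1}$ commutes with $\theta^*$, so it is a contracting homotopy of $\mathcal J$.

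\emph{Step 2: the constant modes.} Identifying $\eta_l$ with $d\bar y_l$, we have
\[
\mathcal I=\big(\AOD(Y^\times)\otimes\Lambda(d\bar z)\otimes\Lambda(d\bar w)\big)^\theta,\qquad\dbar=\dbar_Y+\sum_jd\bar z_j\wedge\xi_j.
\]
Here $\theta^*$ acts as $g^*$ on the first factor, as $\lambda$ on $d\bar z_j$ and as $\mu$ on $d\bar w_j$. Filter $\mathcal I$ by the total degree in $d\bar z$ and $d\bar w$. The associated graded complex is
\[
\bigoplus_{a,b\geq0}\KK(\lambda^a\mu^b)\otimes\Lambda^a(d\bar z)\otimes\Lambda^b(d\bar w).
\]
Filter $C_\varphi$ by the degree in $dt$. The associated graded complex is
\[
\bigoplus_{a\geq0}(R_a\oplus xR_a)\otimes\Lambda^a(dt).
\]
The map $\Psi$ takes values in $\mathcal I$ and respects these finite filtrations. On the graded pieces it induces the maps of Lemma \ref{lemma:hopf}, ii), into the summands with $b=0$. The other summands are acyclic by part i). Hence $C_\varphi\to\mathcal I$ is a quasi-isomorphism.
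\end{proof}

\begin{example}
Take $r=0$, $m=2$ and $T=\CC[u]/(u^2)$, with $u$ of degree two and $d=\varphi=0$. For $\kappa_1=4$, the space $Y$ consists of the forms $f\,dt_1\wedge dt_2$ with $\deg f\leq2$, so $\Xt$ has dimension $10$. Here $R_1=0$ and $R_2$ is spanned by the function $f\mapsto f(0)$. Thus $C=T$, and $H^\bullet(\Xt,\Osheaf)\simeq H^\bullet(S^1\times S^2,\CC)$. In the holomorphic coordinates $(f,z,w)$, the class of degree two is represented by $f(\bar z)\,d\bar z_1\wedge d\bar z_2$.
\end{example}

\subsection{Proof of the main result}

It remains to pass to $G$-invariants. We use two standard facts.

\begin{enumerate}[(a)]
\item Reduced complex spaces admit a resolution of singularities that is functorial for smooth morphisms. In particular it is equivariant for group actions \cite[Theorem 3.45]{Kollar}.
\item Quotients of complex manifolds by finite groups have rational singularities. That is, $R\pi_*\Osheaf=\Osheaf$ for any resolution $\pi$ of such a quotient \cite[Proposition 5.15]{KM}.
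\end{enumerate}

\begin{lemma}\label{lemma:resolution}
Let $X\to\Xt/G$ be a resolution. Then the dgas $\AOD(X)$ and $\AOD(\Xt)^G$ are quasi-isomorphic.
\end{lemma}

\begin{proof}
Let $X'$ be an equivariant resolution of the irreducible component of $\Xt\times_{\Xt/G}X$ that dominates $\Xt$. Then $X'\to\Xt$ is an equivariant modification and $X'\to X$ is $G$-invariant. Pulling back forms gives morphisms of dgas
\[
\AOD(\Xt)^G\longrightarrow\AOD(X')^G\longleftarrow\AOD(X).
\]
The first is a quasi-isomorphism, by (b) for the trivial group. The natural maps from $H^\bullet(\Xt/G,\Osheaf)$ to $H^\bullet(\Xt,\Osheaf)^G$ and to $H^\bullet(X,\Osheaf)$ are isomorphisms, the latter by (b). They induce the same map to $H^\bullet(X',\Osheaf)^G$. So the second morphism is a quasi-isomorphism too.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a nilpotent dga of finite type with $H^1(A)\neq0$. Then $A$ is quasi-isomorphic to the Dolbeault dga of a compact connected complex manifold if and only if $\dim H^\bullet(A)<\infty$.
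\end{theorem}

\begin{proof}
The condition is necessary by the Cartan--Serre finiteness theorem. Conversely, Theorem \ref{thm:models} gives a box algebra $T$ with $T_\varphi$ quasi-isomorphic to $A$. If $T=\CC$, an elliptic curve will do. Otherwise construct $\Xt$ as above, and let $X$ be a resolution of $\Xt/G$. Taking $G$-invariants is exact. Proposition \ref{prop:invariants}, Theorem \ref{thm:quotient} and Lemma \ref{lemma:resolution} therefore give quasi-isomorphisms
\[
T_\varphi\simeq(C_\varphi)^G\simeq\AOD(\Xt)^G\simeq\AOD(X).\qedhere
\]
\end{proof}

\begin{corollary}
Each of the following is quasi-isomorphic to the Dolbeault dga of a compact connected complex manifold:
\begin{enumerate}[i)]
\item $A\otimes\Lambda(x)$, for any dga $A$ with $H^0(A)=\CC$, $H^1(A)=0$ and $\dim H^\bullet(A)<\infty$;
\item Sullivan's algebra of complex polynomial forms on any finite connected nilpotent simplicial complex with $b_1>0$;
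\item the Chevalley--Eilenberg algebra of any nonzero finite-dimensional complex nilpotent Lie algebra.
\end{enumerate}
In particular, let $H$ be a finite-dimensional graded commutative algebra with $H^0=\CC$ and $H^1=0$. Then $H^\bullet(X,\Osheaf_X)\simeq H\otimes\Lambda(x)$ for some compact complex manifold $X$.
\end{corollary}

\begin{proof}
All these dgas are nilpotent of finite type; see \cite{Sullivan} and \cite[\S~12]{FHT}. Their cohomology is finite-dimensional and nonzero in degree one.
\end{proof}

\section{Direct images of the structure sheaf}\label{sec:families}

The numbers $h^q(X,\Osheaf_X)$ can jump in a family of non-K\"ahler manifolds, as Nakamura's examples show \cite{Nakamura}. Grauert's theorem says that the jumps are governed locally by a complex of vector bundles. We now show that any such complex occurs, after a shift and up to the factor $\Lambda(x)$.

\begin{theorem}\label{thm:families}
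Let $Z$ be a connected complex manifold. Let $E^\bullet$ be a complex of holomorphic vector bundles on $Z$ concentrated in degrees $[q,m]$, where $1\leq q\leq m<2q$. Then there is a proper holomorphic submersion $f:X\to Z$ with connected fibers such that
\[
Rf_*\Osheaf_X\simeq\Osheaf_Z\oplus\Osheaf_Z[-1]\oplus E^\bullet\oplus E^\bullet[-1]
\]
in the derived category of $\Osheaf_Z$-modules.
\end{theorem}

\begin{proof}
If $E^\bullet=0$, take the product of $Z$ with an elliptic curve. Otherwise put $r=0$ and $\varphi=0$. Since $2q>m$, each $T_\zeta=\CC\oplus E^\bullet_\zeta$, for $\zeta\in Z$, is a box algebra of size $(0,m)$. Its generators form a homogeneous basis of $E^\bullet_\zeta$, ordered by decreasing degree. The differential is linear, so the constant bounds $\kappa_i=m+2$ satisfy \eqref{eq:admissible}. Choose the projections $\pi_i$ to depend only on the degree of $u_i$.

Let $W^p$ be the space of closed $p$-forms in $\Omega_{\leq m+2}$. Lemma \ref{lemma:affine} identifies the spaces of solutions with the fibers of the vector bundle
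\[
\mathcal Y=\bigoplus_p(E^p)^*\otimes W^p.
\]
The inverse constructed in that lemma depends holomorphically on $\zeta$, and hence so do the translations $\sigma_v$. The contraction $g$ and the group $G$ act through the constant spaces $W^p$. Applying \S~\ref{subsec:bundle} to $\mathcal Y$, we obtain a proper submersion $\tilde f:\Xt\to Z$ with a fiberwise action of $G$.

Choose $\rho$ on the complement of the zero section of $\mathcal Y$. The maps $\tau$ and $\Psi$ define an $\Osheaf_Z$-linear morphism of complexes of sheaves
\begin{equation}\label{eq:relative}
\Lambda(x)\otimes(\Osheaf_Z\oplus E^\bullet)\longrightarrow\big(\tilde f_*\mathscr A^{0,\bullet}_{\Xt}\big)^G,
\end{equation}
where $\mathscr A^{0,\bullet}_{\Xt}$ is the sheaf of smooth $(0,\bullet)$-forms. We claim that \eqref{eq:relative} is a quasi-isomorphism on sections over any polydisc $Z_0\subset Z$ on which the $E^p$ are trivial.

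Over $Z_0$ we have $\mathcal Y=Z_0\times Y$, with $g$ independent of $\zeta$. The frame \eqref{eq:frame} is enlarged by the fields $\partial/\partial\bar\zeta_i$, which commute with it. Step 1 of the proof of Theorem \ref{thm:quotient} is unchanged. In Step 2, the complex $\KK(c)$ is replaced by the Dolbeault complex of a flat line bundle on $Z_0\times\Hopf$ pulled back from $\Hopf$. By the K\"unneth formula its cohomology is $\Osheaf(Z_0)\otimes H^\bullet(\KK(c))$. Two choices of $\rho$ differ by a $g$-invariant function, so they induce the same map in cohomology. We may therefore take $\rho$ independent of $\zeta$. The claim now follows from Lemma \ref{lemma:hopf} and Proposition \ref{prop:invariants}.

Let $X\to\Xt/G$ be the functorial resolution, and let $f:X\to Z$ be the induced map. Near any point of $\Xt$, averaging gives fiber coordinates on which the stabilizer acts linearly. So $\Xt/G$ is locally the product of an open subset of $Z$ with a fixed quotient singularity. By (a), the resolution is locally a product as well, and $f$ is a submersion. Its fibers are resolutions of the connected normal spaces $\tilde f^{-1}(\zeta)/G$. Finally, (b) gives $Rf_*\Osheaf_X\simeq(R\tilde f_*\Osheaf_{\Xt})^G$, which is computed by \eqref{eq:relative}.
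\end{proof}

\begin{corollary}\label{cor:grauert}
Let $\mathscr F$ be a coherent sheaf on a connected projective manifold $Z$, and let $q>2\dim Z+1$. There is a proper holomorphic submersion $f:X\to Z$ with connected fibers such that
\[
R^if_*\Osheaf_X\simeq
\begin{cases}
\Osheaf_Z& i=0,1,\\
\mathscr F& i=q,q+1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:families} to a locally free resolution of $\mathscr F$ placed in degrees $[q-\dim Z,q]$.
\end{proof}

\appendix

\section{Construction of box algebras}\label{app:models}

We prove Theorem \ref{thm:models}. By the \emph{column} $a$ of a bigraded algebra $T$ we mean the complex $(T^{a,\bullet},d'')$. Its cohomology in \emph{row} $b$ is denoted by $H^{a,b}(T)$.

\subsection{Removing the generators of degree one}

We may assume that $A=\Lambda(v_1,v_2,\ldots)$ is as in Definition \ref{defn:nilpotent}. Choose $n\geq1$ with $H^q(A)=0$ for $q>n$. Since $H^1(A)\neq0$, the generator $x=v_1$ has degree one, and it is closed. Put $S=\Lambda(v_2,v_3,\ldots)$ and write the differential of $s\in S$ as $ds+x\,\varphi(s)$. Then $d^2=0$ on $S$, the derivation $\varphi$ commutes with $d$, and $A=S_\varphi$. Both $dv_i$ and $\varphi v_i$ involve only earlier generators. In particular $\varphi$ is nilpotent on each finite-dimensional space $S^q$.

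Let $U\subset S$ be the span of the generators of degree one. Put $r=\dim U$ and $S'=S/(U)$.

\begin{lemma}\label{lemma:wang}
We have $H^q(S')=0$ for $q>n$.
\end{lemma}

\begin{proof}
The connecting map of $0\to xS\to A\to S\to0$ is the nilpotent endomorphism $\varphi$ of $H^q(S)$. If $H^q(S)\neq0$, this map has a nonzero kernel, and so $H^q(A)\neq0$. Thus $H^q(S)=0$ for $q>n$. The dga $S$ again has the form in Definition \ref{defn:nilpotent}. Repeating the argument $r$ times gives the result.
\end{proof}

\subsection{A bigraded model}

We construct a free bigraded algebra $B$ with derivations $d',d'',\varphi$, and a morphism $\iota:S\to B$ commuting with $d$ and $\varphi$. The generators of $S$ are treated in order.

For a generator $u\in U$, adjoin a generator $\iota(u)$ of bidegree $(1,0)$, and set
\[
d'\iota(u)=\iota(du),\qquad d''\iota(u)=0,\qquad\varphi\iota(u)=\iota(\varphi u).
\]

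Let $v$ be a generator of degree $q\geq2$. The elements $\iota(dv)$ and $\iota(\varphi v)$ are already defined. Let $z_a$ and $f_a$ be their components in column $a$. From $d^2v=0$ and $\varphi dv=d\varphi v$ we get, for all $a\in\ZZ$,
\begin{equation}\label{eq:components}
d'z_a+d''z_{a+1}=0,\qquad\varphi z_a=d'f_{a-1}+d''f_a.
\end{equation}
First adjoin generators $\hat v_{(a)}$ of bidegree $(a,q-a+1)$ for $1\leq a\leq q$, with
\begin{equation}\label{eq:vhat}
d''\hat v_{(a)}=0,\qquad d'\hat v_{(a)}=d'z_a,\qquad\varphi\hat v_{(a)}=d''f_a.
\end{equation}
Put $\hat v_{(0)}=z_0$ and $\hat v_{(q+1)}=0$. By \eqref{eq:components}, the formulas \eqref{eq:vhat} hold for $a=0$ and $a=q+1$ as well. Next adjoin generators $v_{(a)}$ of bidegree $(a,q-a)$ for $0\leq a\leq q$, with
\[
d''v_{(a)}=\hat v_{(a)},\qquad d'v_{(a)}=z_{a+1}-\hat v_{(a+1)},\qquad\varphi v_{(a)}=f_a.
\]
Define $\iota(v)=\sum_av_{(a)}$. Then $d\iota(v)=\iota(dv)$ and $\varphi\iota(v)=\iota(\varphi v)$.

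We check the identities between the derivations. On $v_{(a)}$, the operators $d'^2$, $d''^2$ and $[\varphi,d'']$ vanish by \eqref{eq:vhat}, while
\[
(d'd''+d''d')v_{(a)}=d'z_a+d''z_{a+1}=0,\qquad\varphi d'v_{(a)}=\varphi z_{a+1}-d''f_{a+1}=d'f_a.
\]
On $\hat v_{(a)}$ the identities follow from $d''d'z_a=0$ and $d'\varphi z_a=d'd''f_a$, which are consequences of \eqref{eq:components}.

The algebra $B$ has finitely many generators in each degree. Each of the three derivations takes a generator to a polynomial in earlier ones. Moreover $B^{0,1}=0$.

\begin{lemma}\label{lemma:bigraded}
We have $H^{a,b}(B)=\Lambda^aU\otimes H^b(S')$, and $\iota:S\to B$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The component of $\iota$ in column zero identifies $S'$ with $(B^{0,\bullet},d'')$. Thus $(B,d'')$ is the tensor product of $(\Lambda U,0)$, of $S'$, and of the algebras $\Lambda(v_{(a)},d''v_{(a)})$ with $a\geq1$. The latter have cohomology $\CC$, which gives the first statement.

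Filter $S$ by the powers of the ideal $(U)$, and filter $B$ by columns. Both filtrations are finite in each degree, and $\iota$ respects them. Since $dU\subset\Lambda^2U$, the associated graded dga of $S$ is $(\Lambda U,0)\otimes S'$. The map induced by $\iota$ is the inclusion of the first two tensor factors of $(B,d'')$, which is a quasi-isomorphism.
\end{proof}

\subsection{Truncation}

Cutting $B$ down to a box creates unwanted cohomology in the top row. The following operation removes it.

\begin{lemma}\label{lemma:kill}
Let $T$ be a box algebra of size $(r,m)$ with $T^{0,1}=0$. Let $0\leq a\leq r$ and $3\leq b\leq m$. By adjoining finitely many generators of bidegrees $(a,b-1)$ and $(a+1,b-1)$, one can obtain a box algebra with $H^{a,b}=0$. This changes neither the columns of index less than $a$ nor the groups $H^{a,b'}$ with $b'<b$.
\end{lemma}

\begin{proof}
Suppose that $H^{a,b}(T)\neq0$. Since $\varphi$ is nilpotent, there is a $d''$-cocycle $c\in T^{a,b}$ with nonzero class such that $\varphi c=d''e$ for some $e\in T^{a,b-1}$. Adjoin a generator $\hat u$ of bidegree $(a+1,b-1)$ and then a generator $u$ of bidegree $(a,b-1)$, with
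\begin{align*}
d'\hat u&=0,& d''\hat u&=-d'c,&\varphi\hat u&=d'e,\\
d'u&=\hat u,& d''u&=c,&\varphi u&=e.
\end{align*}
If $a=r$, we put $\hat u=0$ instead. The identities of Definition \ref{defn:box} follow from $d''c=0$ and $\varphi c=d''e$.

The columns of index less than $a$ do not change. Since $T^{0,1}=0$ and $b\geq3$, the only new monomial in column $a$ and in rows at most $b$ is $u$. Hence $H^{a,b}$ is replaced by its quotient by the class of $c$, and the lower cohomology of this column is unchanged. We conclude by induction on $\dim H^{a,b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
Put $m=n+r+2$. Let $\overline B$ be the quotient of $B$ by its components outside $[0,r]\times[0,m]$. It is a box algebra, and $H^{a,b}(\overline B)=H^{a,b}(B)$ for $a\leq r$ and $b<m$.

We enlarge $\overline B$ by treating the columns $a=0,1,\ldots,r$ in turn. In column $a$ we apply Lemma \ref{lemma:kill} successively for $b=m-a,\ldots,m$. This is allowed because $b\geq n+2\geq3$. Let $T$ be the resulting box algebra.

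The generators adjoined before column $a$ is treated lie in rows at least $m-a$. At that moment, the groups $H^{a,b}$ with $b<m-a$ are therefore still those of $B$. The treatment of column $a$ preserves these groups and kills those with $b\geq m-a$. Later steps do not change this column.

By Lemmas \ref{lemma:wang} and \ref{lemma:bigraded}, we have $H^{a,b}(B)=0$ if $a>r$ or $b>n$. Since $m-a>n$ for $a\leq r$, the natural map $B\to T$ is a quasi-isomorphism on every column. It is then a quasi-isomorphism of total complexes. The composite $S\to B\to T$ is thus a quasi-isomorphism commuting with $\varphi$. By the five lemma, $A=S_\varphi\to T_\varphi$ is a quasi-isomorphism.
\end{proof}

\section{Flat line bundles on the Hopf manifold}\label{app:hopf}

We prove Lemma \ref{lemma:hopf}. The method goes back to Douady and was used by Mall \cite{Mall} for line bundles on Hopf manifolds. We give the details because $g$ need not be linear and we need explicit representatives.

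\begin{proof}[Proof of Lemma \ref{lemma:hopf}]
For $c\in\CC^*$ the sequence
\begin{equation}\label{eq:douady}
0\to\KK(c)\to\AOD(Y^\times)\xrightarrow{\ 1-cg^*\ }\AOD(Y^\times)\to0
\end{equation}
is exact. Indeed, write a form as $\alpha_-+\alpha_+$, with supports in $\{\rho\leq1\}$ and $\{\rho\geq0\}$ respectively. A preimage is the locally finite sum
\[
\sum_{n\geq0}(cg^*)^n\alpha_--\sum_{n<0}(cg^*)^n\alpha_+.
\]
We have $H^0(Y^\times,\Osheaf)=\Osheaf(Y)$ and $H^q(Y^\times,\Osheaf)=0$ for $0<q<D-1$. Since $D\geq3$, the groups $H^0(\KK(c))$ and $H^1(\KK(c))$ are the kernel and cokernel of $1-cg^*$ on $\Osheaf(Y)$. Also $H^q(\KK(c))=0$ for $2\leq q\leq D-2$.

For every $l$ there is a $g^*$-invariant decomposition
\[
\Osheaf(Y)=R_0\oplus\cdots\oplus R_l\oplus\mathfrak m_l,
\]
where $\mathfrak m_l$ consists of the entire functions whose Taylor series involve only weights greater than $l$. Their order of vanishing at the origin tends to infinity with $l$. The iterates $g^n$ tend to zero exponentially fast, at a rate independent of the compact set. So for large $l$ and $f\in\mathfrak m_l$, the series $\sum_{n\geq0}c^nf\circ g^n$ converges uniformly on compact sets. It inverts $1-cg^*$ on $\mathfrak m_l$. On $R_a$ the operator is $1-c\lambda^{-a}e^\varphi$, which is invertible unless $c=\lambda^a$.

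It follows that $H^0(\KK(c))$ and $H^1(\KK(c))$ vanish unless $c=\lambda^a$ for some $a\geq0$. In that case they are the kernel and cokernel of $1-e^\varphi$ on $R_a$.

The complex $\KK(c)$ is the Dolbeault complex of a flat line bundle on $\Hopf$. The Jacobian of the polynomial automorphism $g$ is constant. By \eqref{eq:g} it equals $\lambda^{-\nu}$, where $\nu>0$ is the sum of the weights of the coordinates. The canonical bundle of $\Hopf$ thus corresponds to $\KK(\lambda^{-\nu})$. Serre duality gives
\[
H^{D-q}(\KK(c))^*\simeq H^q(\KK(c^{-1}\lambda^{-\nu})).
\]
Now let $c=\lambda^a\mu^b$ with $a,b\geq0$. By \eqref{eq:independent}, the number $c^{-1}\lambda^{-\nu}$ is not a non-negative power of $\lambda$. Hence $\KK(c)$ has no cohomology in degrees $D-1$ and $D$. If $b>0$, then $c$ is not a power of $\lambda$ either. This proves i).

For ii), regard $\rho$ as an indeterminate and consider the polynomial de Rham complex
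\[
\mathcal P=R_a\otimes(\CC[\rho]\oplus\CC[\rho]\,d\rho).
\]
Its cohomology is $R_a$ in degree zero. Let $\Sigma$ be the automorphism of $\mathcal P$ that acts by $e^\varphi$ on $R_a$ and sends $\rho$ to $\rho+1$. The natural chain map $\mathcal P\to\AOD(Y^\times)$, with $d\rho\mapsto\dbar_Y\rho$, intertwines $\Sigma$ with $\lambda^ag^*$. For any $s(\rho)\in\mathcal P$,
\[
\Sigma\big(e^{-\rho\varphi}s(\rho)\big)=e^{-\rho\varphi}s(\rho+1).
\]
So $1-\Sigma$ is surjective, with kernel $e^{-\rho\varphi}(R_a\oplus R_a\,d\rho)$. Under $x\mapsto-d\rho$, this kernel is the complex $R_a\oplus xR_a$ of the statement. We obtain a morphism from the exact sequence
\[
0\to R_a\oplus xR_a\to\mathcal P\xrightarrow{\ 1-\Sigma\ }\mathcal P\to0
\]
to \eqref{eq:douady} for $c=\lambda^a$, whose first component is the map in ii). The two long exact sequences identify $H^0$ and $H^1$ of both complexes, compatibly, with the kernel and cokernel of $1-e^\varphi$ on $R_a$. All other cohomology groups vanish on both sides.
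\end{proof}

\end{document}
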